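# A short proof of the Γ-limit hierarchy for curved rods and rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Scardia's theorem on the Γ-limits of three-dimensional nonlinear elasticity for thin curved rods at all energy scalings below bending. One exact identity gives compactness, the lower bound and the recovery sequence in all three regimes. The only input beyond textbook analysis is the Friesecke–James–Müller inequality on one fixed straight cylinder. The proof covers closed rods at every scaling and needs only a Lipschitz frame.

## 1. Previous results and what is new

Consider a curved rod of thickness $h$ whose energy per unit cross-section is of order $h^{2\alpha-2}$, with $\alpha>2$. Scardia [8] proved that the Γ-limit is a constrained linear theory for $\alpha<3$, a von Kármán theory for $\alpha=3$, and the linear theory for $\alpha>3$. She also treated closed rods for $\alpha=3$, remarking that the result extends to the other scalings. Straight rods with $\alpha=3$ are due to Mora and Müller [7].

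To my knowledge, [8] contains the only proof of the full statement. Among later works, Velčić [9] follows the scheme of [7] for weakly curved rods, and Engl and Kreisbeck [2] use [7, 8] as input. The closest alternative approach is that of Blanchard and Griso [1]. They decompose a deformation of a curved rod into a centre line, a rotation field and a warping, and derive Γ-limits for a St Venant–Kirchhoff material.

The theorem below is Scardia's. The contribution is its proof, which removes four pieces of work.

1. **Rigidity on curved domains.** In [8] the rigidity constant must be uniform over bi-Lipschitz images of a domain; see [3, §2] for a proof of this refinement. In [1] the proof of the rigidity theorem is reopened to track its constant. We replace both by a short absorption argument on a fixed cylinder.
2. **Separate arguments for each unknown and each regime.** All convergences and the limit strain are read off one decomposition and the linear identity (10). The three regimes differ only in the limits of two scalar coefficients in (14).
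3. **Several recovery sequences.** There are four ansätze in [8]: for $\alpha\ge3$, for $5/2<\alpha<3$, for $\alpha$ near $2$, and for rings. We use one, obtained by reading the same identity backwards. It has no quadratic or curvature correctors and requires no expansion of the nonlinear strain.
4. **Solving the cross-section problem.** We need neither Korn's inequality on the section nor the existence and parameter dependence of minimisers.

As by-products, the frame need only be Lipschitz rather than $C^2$, the recovery sequences converge strongly, and rings are treated for all $\alpha>2$.

Several ingredients are borrowed, and each is proved here. The decomposition and the interpolation of local rotations within $SO(3)$ are in [1]. The truncation in Lemma 2 is from [4]. The rotation $e^{\varepsilon A}$ is used in [8] for $\alpha$ near $2$, in the spirit of [5], with an unstretched centre line. Our absorption argument is an instance of the classical freezing of coefficients. Restoring end conditions by a finite-dimensional perturbation is a familiar device for framed curves; see, for example, [6].

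## 2. The theorem

### The rod and its energy

Let $D\subset\mathbb R^2$ be a bounded connected Lipschitz domain with points $x=(\xi,\zeta)$. Assume $|D|=1$ and $\int_Dx\,dx=0$, and put $\mu=\int_D|x|^2dx$. Let $\Omega=(0,L)\times D$, with points $z=(s,x)$.

Let $R_0=(\tau|\nu_2|\nu_3):[0,L]\to SO(3)$ be Lipschitz, and let $\gamma'=\tau$. Set
$$
p=\xi\nu_2+\zeta\nu_3,\qquad \Psi_h=\gamma+hp,\qquad \nabla_h=\big(\partial_s\,\big|\,h^{-1}\partial_\xi\,\big|\,h^{-1}\partial_\zeta\big).
$$
Then
$$
\nabla_h\Psi_h=R_0+h\,\partial_sp\otimes e_1=R_0+O(h)\quad\text{in }L^\infty. \tag{1}
$$
Throughout, $h$ is small, $C$ is independent of $h$, and $\|\cdot\|$ is the $L^2$ norm. Limits are taken as $h\to0$, possibly along a sequence.

The density $W:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ is a Carathéodory function. We assume that, for a.e. $z$ and with positive constants $c,r,C$ independent of $z$:

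- $W(z,PF)=W(z,F)$ and $W(z,P)=0$ for all $P\in SO(3)$;
- $W(z,F)\ge c\operatorname{dist}^2(F,SO(3))$;
- $W(z,\cdot)$ is $C^2$ on $\{\operatorname{dist}(F,SO(3))<r\}$, and there $|\partial_F^2W(z,F)[X,X]|\le C|X|^2$ for symmetric $X$.

Fix $\alpha>2$ and put
$$
\varepsilon=h^{\alpha-2},\qquad \delta=h\varepsilon,\qquad \eta=\max\{\delta,\varepsilon^2\},\qquad a=\lim\frac\delta\eta,\qquad b=\lim\frac{\varepsilon^2}\eta .
$$
Thus $(a,b)$ equals $(0,1)$ for $\alpha<3$, $(1,1)$ for $\alpha=3$, and $(1,0)$ for $\alpha>3$.

For $Y_h\in H^1(\Omega;\mathbb R^3)$ define
$$
F_h=\nabla_hY_h(\nabla_h\Psi_h)^{-1},\qquad E_h(Y_h)=\frac1{\delta^2}\int_\Omega W(z,F_h)\det\nabla_h\Psi_h\,dz .
$$
In [8], $\gamma$ is simple, $R_0$ is $C^2$, and $Y_h=y_h\circ\Psi_h$ for a deformation $y_h$ of the rod $\Psi_h(\Omega)$. Then $F_h=\nabla y_h\circ\Psi_h$, and $E_h$ is the elastic energy of $y_h$ divided by $h^{2\alpha}$.

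The scaled displacement, twist and extension are given by
$$
v_h=\frac1\varepsilon\int_D(Y_h-\Psi_h)\,dx,\qquad
w_h=\frac1{\mu\delta}\int_D(Y_h-\Psi_h)\cdot(\tau\times p)\,dx,\qquad
u_h'=\frac\varepsilon\eta\,v_h'\cdot\tau, \tag{2}
$$
where $u_h$ has mean zero. Note that $\tau\times p=\xi\nu_3-\zeta\nu_2$.

### The limit functional

Call $(u,v,w)\in H^1(0,L)\times H^2(0,L;\mathbb R^3)\times H^1(0,L)$ *admissible* if
$$
\int_0^Lu\,ds=0,\qquad v'\cdot\tau=0,\qquad\text{and, when }\alpha<3,\quad u'=-\tfrac12|v'|^2 .
$$
Let $A\in H^1(0,L;\mathbb R^{3\times3})$ be the unique skew-symmetric field with
$$
A\tau=v',\qquad A\nu_2\cdot\nu_3=w. \tag{3}
$$
Explicitly,
$$
A=R_0BR_0^T,\qquad B=\begin{pmatrix}0&-v'\cdot\nu_2&-v'\cdot\nu_3\\ v'\cdot\nu_2&0&-w\\ v'\cdot\nu_3&w&0\end{pmatrix}.
$$
Since $B$ and $R_0^TR_0'$ are skew, the product rule gives
$$
K:=R_0^TA'R_0=B'+2\operatorname{skw}(R_0^TR_0'B).
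$$
Put $Q_3(z,X)=\partial_F^2W(z,\mathrm{Id})[X,X]$ and
$$
Q^0(s,t,K)=\inf_{\varphi\in H^1(D;\mathbb R^3)}\int_DQ_3\Big(z,R_0\big(K(0,\xi,\zeta)^T+te_1\,\big|\,\partial_\xi\varphi\,\big|\,\partial_\zeta\varphi\big)R_0^T\Big)dx .
$$
The limit functional is
$$
\mathcal I_\alpha(u,v,w)=
\begin{cases}
\dfrac12\displaystyle\int_0^L\inf_{t\in\mathbb R}Q^0(s,t,K)\,ds,&2<\alpha<3,\\[3mm]
\dfrac12\displaystyle\int_0^LQ^0\big(s,u'+\tfrac b2|v'|^2,K\big)\,ds,&\alpha\ge3.
\end{cases}
$$

**Theorem.**

**(i) Compactness.** Suppose $E_h(\tilde Y_h)\le C$. Then there are $\bar R_h\in SO(3)$, $c_h\in\mathbb R^3$ and $R_h\in C^\infty([0,L];SO(3))$ such that $Y_h=\bar R_h^T\tilde Y_h-c_h$ satisfies
$$
\|F_h-R_h\|\le C\delta,\qquad \|R_h'\|\le C\varepsilon, \tag{4}
$$
and $\|R_h-\mathrm{Id}\|_{L^\infty}\le C\varepsilon$. Along a subsequence, for some admissible $(u,v,w)$:

- (a) $v_h\to v$ in $H^1$;
- (b) $w_h\rightharpoonup w$ in $H^1$;
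- (c) $u_h\rightharpoonup u$ in $H^1$, strongly if $\alpha<3$;
- (d) $(F_h-\mathrm{Id})/\varepsilon\to A$ in $L^2$;
- (e) $(R_h-\mathrm{Id})/\varepsilon\rightharpoonup A$ in $H^1$;
- (f) $\operatorname{sym}(R_h-\mathrm{Id})/\varepsilon^2\to A^2/2$ uniformly.

**(ii) Lower bound.** Let $(u,v,w)$ be admissible. If $Y_h$ satisfies (a), (b), (d), and also (c) when $\alpha\ge3$, then $\liminf E_h(Y_h)\ge\mathcal I_\alpha(u,v,w)$.

**(iii) Recovery.** For every admissible $(u,v,w)$ there are $Y_h$ satisfying (a)–(d), all with strong convergence, such that $E_h(Y_h)\to\mathcal I_\alpha(u,v,w)$.

**(iv) Rings.** Suppose $\gamma(0)=\gamma(L)$ and $R_0(0)=R_0(L)$, and allow only deformations with equal traces at $s=0$ and $s=L$. Then (i)–(iii) hold with the conditions
$$
v(0)=v(L),\qquad v'(0)=v'(L),\qquad w(0)=w(L) \tag{5}
$$
added to admissibility. Moreover, $R_h(0)=R_h(L)$ in (i).

This contains Theorems 3.3, 4.3, 4.4, 5.1, 5.2, 6.1 and 6.2 of [8], in the arXiv numbering. The normalisation $\int u=0$ is implicit there, since every $u_h$ has mean zero.

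## 3. The rotation field

We use the following result only for $U=(0,2)\times D$.

**Rigidity inequality** ([4, Theorem 3.1]). *Let $U\subset\mathbb R^3$ be a bounded connected Lipschitz domain. For every $f\in H^1(U;\mathbb R^3)$ there is $P\in SO(3)$ with $\|\nabla f-P\|\le C(U)\,\|\operatorname{dist}(\nabla f,SO(3))\|$.*

**Lemma 1.** *Let $Y\in H^1(\Omega;\mathbb R^3)$, $F=\nabla_hY(\nabla_h\Psi_h)^{-1}$ and $d=\operatorname{dist}(F,SO(3))$. There is $R\in C^\infty([0,L];SO(3))$ with*
$$
\|F-R\|+h\|R'\|\le C\|d\| ,
$$
*where $C$ is independent of $Y$ and $h$. For a ring, one can take $R(0)=R(L)$.*

*Proof.* Let $N=\lceil L/h\rceil$ and $\ell=L/N$, so that $\ell/h=1+O(h)$. For a ring, extend everything periodically in $s$.

*Local estimate.* We claim that for each interval $I=(\sigma,\sigma+2\ell)$ of the rod there is $P\in SO(3)$ with
$$
\int_{I\times D}|F-P|^2\le C\int_{I\times D}d^2 . \tag{6}
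$$
Use the map $(t,x)\mapsto(\sigma+\ell t,x)$ to regard $y=Y/h$, $\psi=\Psi_h/h$, $F$ and $d$ as functions on $U$. Put $T=R_0(\sigma)$. Then $\nabla y=F\nabla\psi$, and $\nabla\psi=T+O(h)$ by (1).

Let $P$ minimise $\|F-P\|_{L^2(U)}$ over $SO(3)$, and define
$$
f(z)=y(z)-P\big(\psi(z)-Tz\big),\qquad z\in U.
$$
Then
$$
\nabla f\,T^T-F=(F-P)(\nabla\psi\,T^T-\mathrm{Id}),
$$
whose norm is at most $Ch|F-P|$. The rigidity inequality for $f$ gives a rotation, which we write as $\tilde PT$. By minimality of $P$ and the triangle inequality, with norms taken on $U$,
$$
\|F-P\|\le\|F-\tilde P\|\le C\|d\|+Ch\|F-P\| .
$$
For small $h$ we absorb the last term. This proves (6).

*Interpolation.* Let $s_j=j\ell$ and $I_j=(s_j-\ell,s_j+\ell)$ for $0\le j\le N$. For an open rod, replace $I_0$ by $I_1$ and $I_N$ by $I_{N-1}$. Let $P_j$ satisfy (6) on $I_j$, with $P_N=P_0$ for a ring. Put $m_j=\int_{I_j\times D}d^2$.

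Write $P_j^TP_{j+1}=e^{S_j}$, with $S_j$ skew and rotation angle at most $\pi$. Then $|S_j|\le\frac\pi2|P_{j+1}-P_j|$. Since $(s_j,s_{j+1})\subset I_j\cap I_{j+1}$, estimate (6) gives
$$
\ell|S_j|^2\le C(m_j+m_{j+1}). \tag{7}
$$
Fix a smooth $\theta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Set
$$
R(s)=P_j\exp\Big(\theta\Big(\frac{s-s_j}\ell\Big)S_j\Big)\qquad\text{on }[s_j,s_{j+1}].
$$
This field is smooth on $[0,L]$, and $|R-P_j|+h|R'|\le C|S_j|$ on $[s_j,s_{j+1}]$. By (6) and (7), the integral of $|F-R|^2+h^2|R'|^2$ over $(s_j,s_{j+1})\times D$ is at most $C(m_j+m_{j+1})$. The $I_j$ have bounded overlap, so summing over $j$ finishes the proof. ∎

## 4. The identity

Let $R_h\in H^1(0,L;SO(3))$ be any rotation field, and put $A_h=(R_h-\mathrm{Id})/\varepsilon$. Since $\int_Dp\,dx=0$, every $Y_h\in H^1(\Omega;\mathbb R^3)$ can be written uniquely as
$$
Y_h=\Psi_h+\varepsilon v_h+\delta\,(A_hp+h\varphi_h),\qquad \int_D\varphi_h\,dx=0, \tag{8}
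$$
and $v_h$ is the function in (2). Conversely, any $v_h\in H^1(0,L;\mathbb R^3)$ and any $\varphi_h\in H^1(\Omega;\mathbb R^3)$ with zero section means define a deformation by (8). Define $g_h\in L^2(0,L;\mathbb R^3)$ by
$$
v_h'=A_h\tau+hg_h. \tag{9}
$$

Formula (8) says that $Y_h=\gamma+\varepsilon v_h+hR_hp+h\delta\varphi_h$. Differentiate, using $(\gamma+\varepsilon v_h)'=R_h\tau+\delta g_h$ and $hR_h'=\delta A_h'$. This gives the exact identity
$$
\boxed{\;H_h:=\frac{\nabla_hY_h-R_h\nabla_h\Psi_h}{\delta}=\big(A_h'p+g_h+h\partial_s\varphi_h\,\big|\,\partial_\xi\varphi_h\,\big|\,\partial_\zeta\varphi_h\big).\;} \tag{10}
$$
Its right-hand side is linear in $(A_h,g_h,\varphi_h)$ and does not involve $\alpha$.

We now express the quantities in the theorem in these variables. Put $G_h=R_h^TH_h(\nabla_h\Psi_h)^{-1}$. Then
$$
F_h=R_h(\mathrm{Id}+\delta G_h),\qquad \frac{F_h-\mathrm{Id}}\varepsilon=A_h+hR_hG_h. \tag{11}
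$$
By frame indifference, (1) and $W\ge0$,
$$
E_h(Y_h)=\frac{1+O(h)}{\delta^2}\int_\Omega W(z,\mathrm{Id}+\delta G_h)\,dz. \tag{12}
$$
The relation $R_h^TR_h=\mathrm{Id}$ reads
$$
\operatorname{sym}A_h=-\tfrac\varepsilon2A_h^TA_h. \tag{13}
$$
Inserting (8), (9) and (13) into (2) gives
$$
u_h'=\frac\delta\eta\,g_h\cdot\tau-\frac{\varepsilon^2}{2\eta}|A_h\tau|^2,\qquad w_h=\Lambda(A_hp+h\varphi_h). \tag{14}
$$
Here $\Lambda f=\mu^{-1}\int_Df\cdot(\tau\times p)\,dx$ is a bounded linear map from $H^1(\Omega;\mathbb R^3)$ to $H^1(0,L)$. For skew $A$ we have $Ap\cdot(\tau\times p)=|x|^2A\nu_2\cdot\nu_3$, and hence
$$
\Lambda(Ap)=A\nu_2\cdot\nu_3 .
$$

## 5. Two elementary facts about the energy

Let $|X|<\min\{r,1\}$. The polar decomposition $\mathrm{Id}+X=PS$ has $P\in SO(3)$, $S$ symmetric, and $|S-\mathrm{Id}|=\operatorname{dist}(\mathrm{Id}+X,SO(3))\le|X|$. Both $W$ and $\partial_FW$ vanish at $\mathrm{Id}$, so Taylor's formula on the segment from $\mathrm{Id}$ to $S$ gives
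$$
W(z,\mathrm{Id}+X)=W(z,S)\le C|X|^2. \tag{15}
$$
Consequently $0\le Q_3(z,X)\le C|X|^2$ for all $X$. For skew $X$ we have $W(z,e^{tX})=0$, so $Q_3(z,X)=0$. By the Cauchy–Schwarz inequality, $Q_3(z,X)$ therefore depends only on $\operatorname{sym}X$.

**Lemma 2.** *If $G_h\rightharpoonup G$ in $L^2(\Omega)$, then*
$$
\liminf\frac1{\delta^2}\int_\Omega W(z,\mathrm{Id}+\delta G_h)\,dz\ge\frac12\int_\Omega Q_3(z,G)\,dz .
$$
*If $G_h\to G$ in $L^\infty(\Omega)$, the limit exists and equality holds.*

*Proof.* By Taylor's formula,
$$
\omega_h(z):=\sup_{0<|X|\le\sqrt\delta}\frac{|W(z,\mathrm{Id}+X)-\frac12Q_3(z,X)|}{|X|^2}\to0\quad\text{for a.e. }z.
$$
The supremum can be taken over a countable set, so $\omega_h$ is measurable. Fix $\kappa>0$, and let $\chi_h$ be the indicator function of $\{\omega_h\le\kappa,\ |G_h|\le\delta^{-1/2}\}$. Then $\chi_h\to1$ in measure, so $\chi_hG_h\rightharpoonup G$. Since $W\ge0$,
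$$
\delta^{-2}W(z,\mathrm{Id}+\delta G_h)\ge\tfrac12Q_3(z,\chi_hG_h)-\kappa|G_h|^2 .
$$
Integrate, use the weak lower semicontinuity of a continuous nonnegative quadratic form, and let $\kappa\to0$.

The second assertion follows from $\omega_h\to0$, (15) and dominated convergence. ∎

Let $V=\{\varphi\in H^1(D;\mathbb R^3):\int_D\varphi=0\}$. For skew $A\in H^1$, $g\in L^2(0,L;\mathbb R^3)$ and $\varphi\in L^2(0,L;V)$, put
$$
H=\big(A'p+g\,\big|\,\partial_\xi\varphi\,\big|\,\partial_\zeta\varphi\big),\qquad
\mathcal J(A,g,\varphi)=\frac12\int_\Omega Q_3(z,HR_0^T)\,dz .
$$
All three limit functionals come from this one continuous quadratic form.

**Lemma 3.** *Let $(u,v,w)$ be admissible, with $A$ as in (3). Then $\mathcal I_\alpha(u,v,w)$ is the infimum of $\mathcal J(A,g,\varphi)$ over all $(g,\varphi)$ satisfying*
$$
u'=a\,g\cdot\tau-\tfrac b2|A\tau|^2. \tag{16}
$$

*Proof.* Fix $s$ and write $g=t\tau+n$ with $n\perp\tau$. Replacing $(g,\varphi)$ by $(t\tau,\ \varphi+(n\cdot p)\tau)$ changes $HR_0^T$ by the skew matrix $\tau\otimes n-n\otimes\tau$. This does not affect $Q_3$. Also,
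$$
A'p+t\tau=R_0\big(K(0,\xi,\zeta)^T+te_1\big).
$$
Renaming $R_0\varphi$ as $\varphi$ in the definition of $Q^0$, we obtain
$$
\inf_{\varphi\in V}\int_DQ_3(z,HR_0^T)\,dx=Q^0(s,g\cdot\tau,K).
$$

Put $t_0=u'+\frac b2|v'|^2\in L^2(0,L)$. If $a=1$, then (16) prescribes $g\cdot\tau=t_0$. If $a=0$, then (16) holds for every $g$ by admissibility. It remains to exchange the infimum with the integral in $s$.

Choose a dense sequence $(t_k,\varphi_k)_{k\ge1}$ in $\mathbb R\times V$, and put $g_k=(t_0+(1-a)t_k)\tau$. Each pair $(g_k,\varphi_k)$ satisfies (16). Let $f_k\in L^1(0,L)$ be its section energy $\frac12\int_DQ_3(z,HR_0^T)\,dx$. By density, $\inf_kf_k$ is the integrand of $\mathcal I_\alpha$, including the factor $\frac12$. In particular, that integrand is measurable.

At each $s$, select the first index $k\le m$ that minimises $f_k(s)$. This defines a square-integrable pair $(g,\varphi)$ satisfying (16), with
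$$
\mathcal J(A,g,\varphi)=\int_0^L\min_{k\le m}f_k\,ds .
$$
As $m\to\infty$, this tends to $\mathcal I_\alpha(u,v,w)$ by dominated convergence. ∎

## 6. Proof of the theorem

### Compactness and lower bound

For a sequence of bounded energy, coercivity of $W$ and Lemma 1 give rotation fields satisfying (4). We first check that, in both (i) and (ii), we may assume
$$
A_h\text{ is bounded in }H^1,\qquad \int_0^Lv_h\,ds\text{ is bounded}. \tag{17}
$$

For (i), let $\tilde R_h$ be the field associated with $\tilde Y_h$. Set $\bar R_h=\tilde R_h(0)$ and $R_h=\bar R_h^T\tilde R_h$, and choose $c_h$ so that $v_h$ has mean zero. Then (4) holds for $Y_h$, and $A_h(0)=0$. This gives (17) and $\|R_h-\mathrm{Id}\|_{L^\infty}\le C\varepsilon$.

For (ii), we may assume that the lower limit is finite and pass to a subsequence realising it. Then $\|A_h\|\le\|F_h-\mathrm{Id}\|/\varepsilon+Ch$, so (17) follows from (4), (d) and (a).

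Now decompose $Y_h$ as in (8). By (4), $H_h=\delta^{-1}(F_h-R_h)\nabla_h\Psi_h$ is bounded in $L^2$. Identity (10) yields three bounds:

- The last two columns and Poincaré's inequality on $D$ bound $\varphi_h$ in $L^2(0,L;V)$.
- The mean of the first column over $D$ is $g_h$, so $g_h$ is bounded in $L^2$.
- The first column then bounds $h\partial_s\varphi_h$ in $L^2$.

Thus $h\varphi_h$ is bounded in $H^1(\Omega)$ and tends to zero in $L^2$. Hence $h\varphi_h\rightharpoonup0$ in $H^1(\Omega)$. Along a subsequence,
$$
A_h\rightharpoonup A\text{ in }H^1,\qquad g_h\rightharpoonup g\text{ in }L^2,\qquad \varphi_h\rightharpoonup\varphi\text{ in }L^2(0,L;V).
$$
In particular, $A_h\to A$ and $R_h\to\mathrm{Id}$ uniformly.

This proves (e). By (13), $A$ is skew and (f) holds. Formula (11) gives (d). Formulas (9) and (17) give (a) along a further subsequence, with $v'=A\tau\in H^1$.

Formula (14) gives (b) with $w=A\nu_2\cdot\nu_3$, and (c) with $u$ the mean-zero solution of (16). When $\alpha<3$ we have $\delta/\eta\to0$, so the convergence in (c) is strong and $u'=-\frac12|v'|^2$. The limit is therefore admissible, and (i) is proved.

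In (ii), the limit $A$ just found is the prescribed one by (d). The prescribed $u$ satisfies (16), by (c) if $\alpha\ge3$ and by admissibility if $\alpha<3$. By (10), $H_h\rightharpoonup H$, and so $G_h\rightharpoonup HR_0^T$. Now (12) and Lemmas 2 and 3 give
$$
\liminf E_h(Y_h)\ge\mathcal J(A,g,\varphi)\ge\mathcal I_\alpha(u,v,w).
$$

### Recovery

Keep the value $v(0)$ fixed. A triple $(A,g,\varphi)\in H^1\times L^2\times L^2(0,L;V)$, with $A$ skew, determines an admissible $(u,v,w)$ through (3) and (16). Both $\mathcal J$ and $(u,v,w)$, the latter in the $H^1$ norm, depend continuously on the triple.

Call a triple *regular* if $A$ is Lipschitz, $g$ is bounded, and $\varphi$ is Lipschitz on $\bar\Omega$ and vanishes at $s=0$ and $s=L$. Regular triples are dense. Indeed, approximate $A$ by piecewise affine interpolation, $g$ by truncation, and $\varphi$ by finite sums of products of functions in $C_c^\infty(0,L)$ and in $V\cap C^\infty(\bar D)$.

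By Lemma 3 and a diagonal argument, it therefore suffices to treat a regular triple. We must find $Y_h$ satisfying (a)–(d) strongly, with $E_h(Y_h)\to\mathcal J(A,g,\varphi)$. Define $Y_h$ by (8), with
$$
R_h=e^{\varepsilon A},\qquad v_h(s)=v(0)+\int_0^s(A_h\tau+hg)\,d\sigma,\qquad \varphi_h=\varphi. \tag{18}
$$
Then $g_h=g$. Since $W^{1,\infty}$ is a Banach algebra,
$$
A_h=\sum_{k\ge1}\frac{\varepsilon^{k-1}}{k!}A^k\to A\quad\text{in }W^{1,\infty}.
$$
By (10), $G_h\to HR_0^T$ in $L^\infty$. Formulas (9), (11) and (14) give (a)–(d) with strong convergence. Formula (12) and Lemma 2 give $E_h(Y_h)\to\mathcal J(A,g,\varphi)$. This proves (iii).

### Rings

By (3), the conditions (5) are equivalent to
$$
A(0)=A(L),\qquad \int_0^LA\tau\,ds=0. \tag{19}
$$
In the compactness argument, $A_h(0)=A_h(L)$ by Lemma 1, and $v_h(0)=v_h(L)$ by (2). Uniform convergence gives (19). The lower bound is unchanged.

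For the recovery sequence we must close the centre line. For $\lambda\in\mathbb R^3$, consider the periodic Lipschitz skew field
$$
Z_\lambda=\lambda\otimes\tau-\tau\otimes\lambda .
$$
It satisfies $\int_0^LZ_\lambda\tau\,ds=M\lambda$, where $M=\int_0^L(\mathrm{Id}-\tau\otimes\tau)\,ds$. The matrix $M$ is invertible: we have $\lambda\cdot M\lambda=\int_0^L|\lambda\times\tau|^2ds$, and the continuous unit tangent of a closed curve cannot stay parallel to one vector.

Regular triples remain dense among those satisfying (19). Interpolation preserves the end values of $A$. If $A^n$ are the interpolants, subtracting $Z_{\lambda_n}$ with $\lambda_n=M^{-1}\int_0^LA^n\tau\,ds\to0$ restores the integral condition.

So let $(A,g,\varphi)$ be regular and satisfy (19). In (18), take $R_h=e^{\varepsilon(A+Z_\lambda)}$ instead. Then
$$
v_h(L)-v_h(0)=\int_0^L\Big(\sum_{k\ge1}\frac{\varepsilon^{k-1}}{k!}(A+Z_\lambda)^k\tau+hg\Big)ds=:\Phi(\varepsilon,h,\lambda).
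$$
As a function of independent variables, $\Phi$ is smooth on $\mathbb R\times\mathbb R\times\mathbb R^3$, and $\Phi(0,0,\lambda)=M\lambda$. The implicit function theorem gives $\lambda_h\to0$ with $\Phi(h^{\alpha-2},h,\lambda_h)=0$.

With this choice, every term of (8) has equal traces at $s=0$ and $s=L$. We still have $A_h\to A$ in $W^{1,\infty}$, so all the convergences established for (18) persist. This proves (iv) and completes the proof of the theorem. ∎
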